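\documentclass[preprint,12pt]{elsarticle}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\crad}{cr}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{frontmatter}

\title{A classification of diameter-Ramsey sets}
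\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite Euclidean set $P$ is diameter-Ramsey if monochromatic copies of $P$ can be forced, for any number of colors, inside a finite set with the diameter of $P$. Mao showed that triangles with all angles below $135^\circ$ have this property. We determine exactly which Ramsey sets have it. Every Ramsey set of circumradius less than $\diam(P)/\sqrt2$ is diameter-Ramsey, which matches the obstruction of Corsten and Frankl. At equality, the answer is given by an explicit linear condition of Rado type. This condition holds for all simplices, including the $135^\circ$ triangles, but fails for every quadrilateral other than a trapezoid. The proof realizes nearly Markovian Gram matrices on $2$-group covers of a Ramsey hypergraph, and then uses Kneser graphs to turn a cover into a witness without increasing the diameter.
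\end{abstract}

\end{frontmatter}

\section{Introduction}

Let $P$ be a finite Euclidean set. An \emph{$r$-witness} for $P$ is a finite Euclidean set in which every $r$-coloring produces a monochromatic congruent copy of $P$. The set $P$ is \emph{Ramsey} if it has an $r$-witness for every $r$. Erd\H{o}s, Graham, Montgomery, Rothschild, Spencer and Straus \cite{EGMRSS} showed that Ramsey sets are spherical. Such a set has a circumcenter in its affine hull, and we denote its circumradius by $\crad(P)$. Simplices are Ramsey by a theorem of Frankl and R\"odl \cite{FR}, and so are sets with a solvable transitive group of isometries, by a theorem of K\v{r}\'i\v{z} \cite{Kriz}. A recent preprint of OpenAI \cite{OpenAI} characterizes all Ramsey sets by an algebraic condition.

Our subject is the following notion of Frankl, Pach, Reiher and R\"odl \cite{FPRR}.

\begin{definition}[Diameter-Ramsey set]
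The set $P$ is \emph{diameter-Ramsey} if for every $r$ it has an $r$-witness of diameter $\diam(P)$.
\end{definition}

They established this property for bricks, non-obtuse triangles and almost regular simplices. Corsten and Frankl \cite{CF} found that it fails when $\crad(P)>\diam(P)/\sqrt2$. Their reason is Jung's theorem \cite{Jung}, by which a finite set of diameter $D$ lies in an open ball of radius $D/\sqrt2$. For triangles this excludes angles above $135^\circ$, and Mao \cite{Mao} proved that every triangle with all angles below $135^\circ$ is diameter-Ramsey, leaving the endpoint open. Further diameter-Ramsey simplices appear in \cite{Mao2}. Witnesses on spheres of radius close to $\crad(P)$ are known for simplices \cite{MR} and for solvable transitive sets \cite{Pal}, but these theorems do not give the exact diameter.

We show that Jung's theorem is the only obstruction, for every Ramsey set. The case of equality needs one more definition.

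\begin{definition}[Layered set]
A spherical set $P$ with circumcenter $o$ is \emph{layered} if there are affine functions $h_1,\dots,h_k$ on $\aff P$, with $k\ge1$, such that
\[
 h_1(o)=\dots=h_{k-1}(o)=0>h_k(o)
\]
and, for every $a\in P$, the first non-zero term of $h_1(a),\dots,h_k(a)$, if there is one, equals $1$.
\end{definition}

For $k=1$ this says that $P$ lies in two parallel hyperplanes and $o$ is outside the closed slab between them.

\begin{theorem}\label{thm:main}
For a finite Euclidean set $P$ with at least two points, the following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $P$ is diameter-Ramsey.
\item For every $r$, some $r$-witness for $P$ lies in an open ball of radius $\diam(P)/\sqrt2$.
\item $P$ is Ramsey, and either $\crad(P)<\diam(P)/\sqrt2$, or $\crad(P)=\diam(P)/\sqrt2$ and $P$ is layered.
\end{enumerate}
\end{theorem}

Mao's theorem is the strict case for three points. Section~\ref{sec:cons} treats the endpoint for triangles, as well as transitive sets and planar sets.

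The main work is the implication from (iii) to (i). The difficulty is that all affine dependences of $P$ and the diameter bound must hold exactly. We start with a Ramsey hypergraph and construct a cover of it, with a $2$-group of deck transformations, which can be embedded with the right diameter (Sections~\ref{sec:covers} and~\ref{sec:kernels}). We then force the fibers of the cover to be monochromatic while preserving the diameter (Section~\ref{sec:witness}).

Several ingredients come from earlier work. The separation argument of Lemma~\ref{lem:null} and the Gaussian interpolation of Lemma~\ref{lem:gauss} are adapted from \cite{OpenAI}, where averaging over permutations also appears; the coloring in the former goes back to \cite{EGMRSS}. We merge orbits as K\v{r}\'i\v{z} does \cite{Kriz}, and we follow P\'alv\"olgyi \cite{Pal} in using Kneser graphs so that almost all coordinates move. Rado-type conditions at the critical radius were used by Graham \cite{Graham} for spheres. The classification in \cite{OpenAI} is not needed for Theorem~\ref{thm:main}.

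\medskip\noindent\textbf{Normalization.}
All three conditions imply that $P$ is Ramsey. Until Section~\ref{sec:cons} we therefore assume that $P$ is Ramsey, affinely spans $\R^d$, and has circumcenter $0$ and diameter $\sqrt2$. Put $n=|P|$, $R=\crad(P)$ and
\[
 G(a,b)=1-\tfrac12\|a-b\|^2=\langle a,b\rangle+1-R^2\qquad(a,b\in P).
\]
Thus $0\le G\le1$. A pair with $G(a,b)=0$ is \emph{diametral}. Let $\calA$ be the space of affine functions on $P$.

\section{Binary covers}\label{sec:covers}

A \emph{$P$-graph} is a finite vertex set $W$ with a set of injective maps $\eta\colon P\to W$, called \emph{edges}, whose images cover $W$. Its incidence graph joins each $\eta$ to the vertices $\eta(a)$. In Sections~\ref{sec:covers}--\ref{sec:witness} we fix a $P$-graph $W$ with connected incidence graph.

A $P$-graph \emph{over} $W$ comes with a map to $W$ carrying edges to edges. The image of a vertex or edge is its \emph{type}. It is a \emph{binary cover} if its incidence graph is a connected regular covering of that of $W$ whose deck group is a $2$-group. Finitely many binary covers are covered by a common one, namely a component of their fiber product.

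A \emph{labeling} maps the vertices of a $P$-graph to an alphabet $Z$, and a \emph{column} is a map $P\to Z$. We write $f|_\eta=f\circ\eta$, and use the same notation for lists, measures, spaces and tensors of labelings. Unless they are Gaussian or sampled from a Gaussian, \emph{measures have finite support and rational masses}. The \emph{marginals} of a measure on columns are its images under the maps $\ell\mapsto\ell(a)$.

Fix a set $\calL$ of labelings of $W$. An edge is \emph{free} if the values of a member of $\calL$ can be prescribed arbitrarily at any two of its vertices.

A list $U$ of $m$ labelings gives a word $U(w)\in Z^m$ at each vertex $w$. Likewise a list $V$ of columns gives words $V(a)$. Let $[U]$ and $[V]$ be the counting measures of these lists.

\begin{lemma}\label{lem:cover}
Let $U$ be a list of $m$ labelings of $W$, and let $\Gamma$ be a $2$-group of permutations of the $m$ positions. For each edge $\eta$, let $V_\eta$ be a list of $m$ columns with $V_\eta(a)\in\Gamma U(\eta(a))$ for all $a$. Then some binary cover has a random labeling whose law on every edge of type $\eta$ is $[V_\eta]/m$.
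\end{lemma}

\begin{proof}
Write $V_\eta(a)=\pi_{\eta,a}U(\eta(a))$. On $W\times\Gamma$ take the edges $a\mapsto(\eta(a),g\pi_{\eta,a})$ for $g\in\Gamma$. The group $\Gamma$ acts on the left. Choose a position uniformly, and label $(w,g)$ by the letter of $gU(w)$ in that position. Finally, restrict to a connected component.
\end{proof}

For words of length $2^j$, write $u\equiv u'$ if they differ by an automorphism of the complete binary tree whose leaves are the positions. These automorphisms form a $2$-group. The next lemma replaces arbitrary rearrangements by tree automorphisms, at the price of some padding.

\begin{lemma}[Binary-tree rearrangement]\label{lem:tree}
Let $U$ be a non-empty list of labelings of $W$, not necessarily in $\calL$. For each $\eta$ let $V_\eta$ be a list of columns such that each $V_\eta(a)$ is a rearrangement of $U(\eta(a))$, with $V_\eta=U|_\eta$ unless $\eta$ is free. Then there are lists $U'$ and $V'_\eta$, an integer $N\ge1$ and a measure $\gamma$ on $\calL$ such that, for all $\eta$ and $a$,
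\[
 [U']=N[U]+\gamma,\qquad [V'_\eta]=N[V_\eta]+\gamma|_\eta,\qquad V'_\eta(a)\equiv U'(\eta(a)).
\]
\end{lemma}

\begin{proof}
On non-free edges we take $V'_\eta=U'|_\eta$, so we disregard them.

\emph{Swaps.} Fix an edge $\eta$, a point $b\in P$ and $S\subseteq P\setminus\{b\}$. Call words $u,u'$ of length $2^j$ \emph{$S$-adjacent} if there are lists $C,C'$ of columns from $\calL|_\eta$ with
\[
 C(b)=u,\qquad C'(b)=u',\qquad C(a)\equiv C'(a)\quad(a\in S),
\]
and with $[C]=[C']$ if $S\ne\varnothing$. This is a reflexive and symmetric relation on $\equiv$-classes. It is preserved by appending a common word of length $2^j$. Any two letters are $\varnothing$-adjacent.

We claim that, for $a\notin S\cup\{b\}$, interchanging two $S$-adjacent dyadic blocks $u,u'$ of a word gives an $(S\cup\{a\})$-adjacent word. Pass to the smallest dyadic block containing both and apply a tree automorphism. We may then suppose that the two halves of the word are $uv$ and $u'v'$. By freeness there are lists $D,D'$ from $\calL|_\eta$ with $D(b)=v$, $D'(b)=v'$ and $D(a)=D'(a)$. Compare the lists $CDC'D'$ and $C'DCD'$. At a point of $S$ their words are equivalent block by block, and at $a$ they differ by exchanging the halves. This proves the claim.

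\emph{Connecting the words.} For $j=0,\dots,n-1$ we construct a collection of blocks of labelings and, for each $\eta$, a collection of blocks of columns. Blocks are lists, all of one length, which is a power of $2$. For every $(\eta,b)$ we require that the words at $\eta(b)$ in the first collection and the words at $b$ in the collection of $\eta$ form the same multiset, and that these words are connected under $S$-adjacency for some $S$ of size $j$. For $j=0$ the blocks are the single entries of $U$ and $V_\eta$.

Given stage $j$, choose connecting paths for every $(\eta,b)$. Choose padding blocks of labelings from $\calL$ such that each word on these paths occurs at $\eta(b)$ in some padding block, and such that the total number of blocks becomes a power of $2$. Form one new block for every ordering of the old blocks, by concatenating them in that order and appending the padding in a fixed order. Do the same for each $\eta$, using the restricted padding. The multisets of words still agree. The transpositions along the edges of a connected graph generate the symmetric group. Hence the claim shows that the new words are connected under $(S\cup\{a\})$-adjacency.

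At stage $n-1$ select one block $U'$, and one block $V'_\eta$ for each $\eta$. Their counting measures have the required form, and $V'_\eta(b)$ is connected to $U'(\eta(b))$ under $(P\setminus\{b\})$-adjacency.

\emph{Shortening the paths.} Suppose that for some $(\eta,b)$ a shortest such path of $\equiv$-classes is $V'_\eta(b)=u_0,u_1,\dots,u_k=U'(\eta(b))$ with $k\ge1$. Let $C,C'$ realize its first step, and lift $C$ to a list $\widetilde C$ from $\calL$. Append $\widetilde C$ to $U'$, append $C'$ to $V'_\eta$, and append $\widetilde C|_{\eta'}$ to $V'_{\eta'}$ for $\eta'\ne\eta$. Since $[C]=[C']$, the counting measures keep their form. The words at $(\eta,b)$ become $u_0u_1\equiv u_1u_0$ and $u_ku_0$, at distance at most $k-1$. At every other incidence the appended words are equivalent, so the distance does not increase. After finitely many repetitions all distances are zero.
\end{proof}

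By reusing the padding we can make its proportion arbitrarily small.

\begin{lemma}[Transfer]\label{lem:transfer}
Let $\mu$ be a probability measure on $\calL$. For each $\eta$ let $\nu_\eta$ be a measure on columns with the same marginals as $\mu|_\eta$, equal to $\mu|_\eta$ unless $\eta$ is free. There is a measure $\gamma$ on $\calL$ such that, for every rational $\delta>0$, some binary cover has a random labeling whose law on every edge of type $\eta$ is proportional to $\nu_\eta+\delta\gamma|_\eta$.
\end{lemma}

\begin{proof}
Clear denominators and apply Lemma~\ref{lem:tree}. We obtain lists $U',V'_\eta$ of length $m$ with $[V'_\eta]-[U']|_\eta=\kappa(\nu_\eta-\mu|_\eta)$ for a rational $\kappa>0$. Put $\gamma=[U']$. We construct data $U,\Gamma,V_\eta$ as in Lemma~\ref{lem:cover} with $[V_\eta]$ proportional to
\[
 (1-t)\mu|_\eta+t\nu_\eta+\delta\gamma|_\eta .
\]
For $t=0$ take $[U]$ proportional to $\mu+\delta\gamma$, the trivial group, and $V_\eta=U|_\eta$.

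Given such data with $t<1$, replace every list by the concatenation of all ordered $m$-tuples of its entries. The group $\Gamma$ permutes the resulting blocks. Together with the tree automorphisms of the individual blocks, it generates a $2$-group. At least a fraction $s_0=(\delta/(1+\delta m))^m$ of the blocks of $V_\eta$ equal $U'|_\eta$. For any rational $s\in[0,s_0]$, after repeating all blocks equally often, we may change a fraction $s$ of the blocks from $U'|_\eta$ to $V'_\eta$. This preserves the hypothesis of Lemma~\ref{lem:cover} and increases $t$ by $s\kappa(1+\delta m)/m$. As $s_0$ does not depend on $t$, we reach $t=1$ in finitely many steps.
\end{proof}

\section{Gram matrices on covers}\label{sec:kernels}

Let $\calF$ be a finite-dimensional real vector space. A tensor in $\Sym^2\calF$ is \emph{definite over $\calF$} if it equals $\sum f_i\otimes f_i$ with the $f_i$ spanning $\calF$. Equivalently, it is the covariance of a non-degenerate Gaussian on $\calF$. This is an open condition. When $\calF$ consists of real functions, we regard tensors as symmetric kernels.

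A positive semidefinite kernel $K$ on a $P$-graph over $W$ is \emph{uniform} if its restriction to an edge depends only on the type $\eta$ of that edge. We call this $P\times P$ matrix the \emph{edge matrix} $K^\eta$.

A tensor over a space of columns is \emph{null} if it is the second moment $\sum c(\ell)\,\ell\otimes\ell$ of a signed measure $c$ on that space with zero marginals. Since columns may be rescaled, the null tensors form a real vector space. The Ramsey property enters the construction only through the following lemma.

\begin{lemma}\label{lem:null}
The tensor $G-1\in\Sym^2\calA$ is null.
\end{lemma}

\begin{proof}
It suffices to find $c$ with zero marginals and $\sum c(\ell)\nabla\ell\otimes\nabla\ell=I_d$. Its second moment then has zero diagonal and $(a,b)$-entry $-\frac12\|a-b\|^2$.

If there is no such $c$, separation over $\Q$ gives functions $\varphi_a\colon\R\to\Q$ and a $\Q$-linear functional $\psi$ on symmetric matrices such that $\psi(I_d)=1$ and
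\[
 \sum_a\varphi_a(\ell(a))=\psi(\nabla\ell\otimes\nabla\ell)\qquad(\ell\in\calA).
\]
Extend $\varphi_a$ to every $\R^D$ by summing over coordinates. Then $\sum_a\varphi_a(x)=0$ for every point $x$, whereas $\sum_a\varphi_a(x_a)=1$ for every congruent copy $(x_a)$ of $P$. Color $x$ by $(\lfloor n\varphi_a(x)\rfloor\bmod 2n)_{a\in P}$. In a monochromatic copy, for fixed $b$, each $\varphi_a(x_a)-\varphi_a(x_b)$ is at distance less than $1/n$ from an even integer. These $n$ numbers cannot sum to $1$, so $P$ is not Ramsey.
\end{proof}

\begin{lemma}[Discrete Gaussians]\label{lem:gauss}
Let $\calF$ be a vector space of $\R^s$-valued labelings of $W$, and let $\Sigma$ be definite over $\calF$. For each $\eta$ let $M_\eta$ be a null tensor over $\calF|_\eta$ such that $\Sigma|_\eta+M_\eta$ is definite over $\calF|_\eta$. There is a sequence of systems of probability measures, $\mu$ on $\calF$ and $\nu_\eta$ on $\calF|_\eta$, with the following properties.
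\begin{enumerate}[label=\textup{(\roman*)}]
\item The measures $\nu_\eta$ and $\mu|_\eta$ have the same marginals, and $\nu_\eta-\mu|_\eta$ has second moment $M_\eta$. They are equal if $M_\eta=0$.
\item The measures $\mu$ and $\nu_\eta$ converge, weakly and in moments of order at most $4$, to the centered Gaussians with covariances $\Sigma$ and $\Sigma|_\eta+M_\eta$.
\item If a linear functional $\xi(\ell)$ is uncorrelated with $\ell(a)$ under the limit of $\nu_\eta$, then $\|\E_{\nu_\eta}[\xi\mid\ell(a)]\|_2\to0$.
\end{enumerate}
\end{lemma}

To \emph{adjoin} a measure $\gamma$ on $\calF$ to such a system, add $\gamma$ to $\mu$ and $\gamma|_\eta$ to every $\nu_\eta$. Then divide the measures by their common total mass and multiply all labels by its square root. This operation preserves (i).

\begin{proof}
Let $J_\eta\colon\calF|_\eta\to\calF$ be the conditional expectation of $f$ given $f|_\eta$ under the Gaussian with covariance $\Sigma$. It is a linear right inverse of restriction, and $\Sigma_\eta=\Sigma+J_\eta M_\eta J_\eta^{\mathsf T}$ is definite over $\calF$. Let $c_\eta$ show that $M_\eta$ is null. We take $c_\eta$ even, and zero if $M_\eta=0$.

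Choose a linear surjection $A\colon\R^k\to\calF$ such that $A\Z^k$ contains the support of every $J_\eta c_\eta$ and a spanning set of every subspace $\{f:f(w)=0\}$. Lift $J_\eta c_\eta$ to an even signed measure $\tilde c_\eta$ on $\Z^k$. It has total mass zero; let $C_\eta$ be its second moment. Identify $\R^k$ with $\calF\oplus\ker A$, and put $S=\Sigma\oplus T\,\mathrm{Id}$ and $S_\eta=S+C_\eta$. For large $T$ the matrix $S_\eta$ is positive definite, and $S_\eta^{-1}\to\Sigma_\eta^{-1}\oplus0$ as $T\to\infty$.

Fix $T$ and $\eta$. Let $\phi_t$ be the Gaussian density with covariance $S+tC_\eta$, and let $p_t$ give mass $m^{-k}\phi_t(x)$ to each $x\in m^{-1}\Z^k$. The measure $p_0$ does not depend on $\eta$. Put $q=\int_0^1p_t\,dt$ and $c^{(m)}(x)=m^2\tilde c_\eta(mx)$. Taylor's formula and the identity $\partial_t\phi_t=\frac12\sum(C_\eta)_{ij}\partial_i\partial_j\phi_t$ give
\[
 p_0+c^{(m)}*q-p_1\longrightarrow0\qquad(m\to\infty)
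\]
in total variation weighted by $1+\|x\|^4$. The masses of $p_0$ and $q$ tend to $1$. The convergence therefore persists when we normalize these two measures and approximate them closely enough by finitely supported rational probability measures.

Let $\mu$ be the image of $p_0$ under $A$, and let $\nu_\eta$ be the image of $p_0+c^{(m)}*q$ under $x\mapsto(Ax)|_\eta$. Convolution preserves zero marginals, and $c^{(m)}*q$ has second moment $C_\eta$. So (i) holds, although $\nu_\eta$ may be signed. Its negative part tends to zero in the weighted norm. Adjoining the sum of the $J_\eta$-lifts of all the negative parts gives probability measures satisfying (i) and (ii).

For (iii), put $w=\eta(a)$ and take $v\in\Z^k$ with $(Av)(w)=0$. Translation by $v/m$ preserves $(Ax)(w)$, and
\[
 m\bigl(p_1(x+v/m)-p_1(x)\bigr)+\langle S_\eta^{-1}v,x\rangle p_1(x)\longrightarrow0
\]
in total variation. Hence the integral against $p_1$ of $\langle S_\eta^{-1}v,x\rangle\varphi((Ax)(w))$ tends to zero, uniformly over all functions $|\varphi|\le1$. The difference between $\langle S_\eta^{-1}v,x\rangle$ and $\langle\Sigma_\eta^{-1}Av,Ax\rangle$ has Gaussian variance
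\[
 \langle S_\eta^{-1}v,v\rangle-\langle\Sigma_\eta^{-1}Av,Av\rangle,
\]
which tends to zero as $T\to\infty$. Finitely many of the functionals $\langle\Sigma_\eta^{-1}Av,\cdot\rangle$ span all those uncorrelated with $f(w)$ under $\Sigma_\eta$. Letting $T\to\infty$ slowly with $m$ gives (iii) in $L^1$. The bounded fourth moments then give it in $L^2$.
\end{proof}

Apply Lemma~\ref{lem:transfer} to these measures, with $\calL=\calF$ and $\delta$ small. A suitable multiple of the kernel $\E f(p)f(q)$ of the random labeling $f$ gives the following.

\begin{corollary}\label{cor:kernel}
In Lemma~\ref{lem:gauss}, suppose that $s=1$ and that every edge with $M_\eta\ne0$ is free. Then some binary cover has a uniform kernel with edge matrices $\Sigma'|_\eta+M_\eta$, where $\Sigma'\in\Sym^2\calF$ is as close to $\Sigma$ as we wish.
\end{corollary}

We also need to control pairs that do not lie in an edge. A \emph{walk} with $k$ steps is a sequence $w_0,\eta_1,w_1,\dots,\eta_k,w_k$ in which $w_{i-1}$ and $w_i$ are distinct vertices of $\eta_i$, and consecutive edges are distinct.

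\begin{lemma}[Markov kernel]\label{lem:markov}
In Lemma~\ref{lem:gauss}, suppose that labels are pairs $(z,u)\in\R^2$, that all edges are free, and that $z(w)$ and $u(w)$ are uncorrelated under $\Sigma$ for every $w$. To a step from $\eta(a)$ to $\eta(b)$ attach the $2\times2$ matrix of correlations between $(z(a),u(a))$ and $(z(b),u(b))$ under $\Sigma|_\eta+M_\eta$. Suppose that the matrices along every walk with $k\ge2$ steps satisfy
\begin{equation}\label{eq:positive}
 (T_1\cdots T_k)_{11}\ge0 .
\end{equation}
Let $\zeta>0$ and let $X_0$ be a binary cover. Then some binary cover $X$ of $W$ covering $X_0$ has a uniform kernel $K$ such that $K^\eta$ is the $z$-block of $\Sigma'|_\eta+M_\eta$, with $\Sigma'\in\Sym^2\calF$ and $\|\Sigma'-\Sigma\|<\zeta$, and such that $K(p,q)\ge-\zeta$ whenever $p,q$ lie in no common edge.
\end{lemma}

\begin{proof}
\emph{Markov chains.} Take a system far along the sequence of Lemma~\ref{lem:gauss}. Along a walk, the two-point marginals of the $\nu_{\eta_i}$ define a Markov chain $y_i=(z_i,u_i)$. For this paragraph, divide each coordinate by its limiting standard deviation. By (ii) the event $z_i=0$ has small probability. By (ii) and (iii),
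\[
 \bigl\|\E[y_i\mathbf 1_{z_i\ne0}\mid y_{i-1}]-y_{i-1}T_i\bigr\|_2<\zeta_1,
\]
with $\zeta_1$ arbitrarily small. Freeness and definiteness show that the finitely many correlation matrices have operator norm at most some $\theta<1$. By induction, $\E[y_k\mathbf 1_{z_1\cdots z_k\ne0}\mid y_0]$ is within $\zeta_1/(1-\theta)$ of $y_0T_1\cdots T_k$ in $L^2$. For small $\zeta_1$, condition \eqref{eq:positive} thus gives, in the original units,
\begin{equation}\label{eq:short}
 \E\bigl[z_0z_k\mathbf 1_{z_0\cdots z_k\ne0}\bigr]\ge-\zeta/2
\end{equation}
along all walks with $k\ge2$.

Next adjoin a measure with a fixed support and small mass $\delta_1$. For every $\eta$, all $a\ne b$ and every value $y$ now taken at $\eta(a)$, this support is to contain a labeling with value $y$ at $\eta(a)$ and value $0$ at $\eta(b)$. For small $\delta_1$ the estimates above persist. From each old value the chain now moves to $0$ with probability at least some $\kappa>0$, and the new values at any vertex have probability at most $\delta_1$. So $s_k=\Pr(z_0\cdots z_k\ne0)$ satisfies $s_{k+1}\le s_k-\kappa(s_k-\delta_1)$. Hence there is $L\ge2$ such that, along every walk with $L$ steps,
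\begin{equation}\label{eq:long}
 \Pr(z_0\cdots z_L\ne0)\le2\delta_1 .
\end{equation}

\emph{Passing to a finite cover.} On the universal covering tree of $W$, take the random labeling with law $\nu_\eta$ on edges of type $\eta$ and with the branches at each vertex conditionally independent given its label. The \emph{record} of a vertex lists the labels at the ends of all walks from it with at most $L$ steps, indexed by their projections to $W$. There are finitely many possible records. Let $\tilde\nu_\eta$ be the joint law of the labels and records on an edge of type $\eta$.

Enlarge the alphabet by a record coordinate, and let $\calL$ consist of the members of $\calF$ with arbitrary records. All edges remain free. Extend $\mu$ to $\tilde\mu$ by drawing the record at each vertex from its conditional law given the label. Apply Lemma~\ref{lem:transfer} to $\tilde\mu$ and $\tilde\nu_\eta$, and pull the result back to a binary cover $X_1$ that also covers $X_0$.

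If every column along a walk with at most $L$ steps lies in the support of the corresponding $\tilde\nu_\eta$, then the labels on the walk are those listed in its initial record. Thus, as $\delta\to0$, their law tends in total variation to that of the Markov chain, uniformly over such walks in $X_1$. The fourth moments of the labels are bounded in terms of $\Sigma$ alone. After multiplication by a constant tending to $1$, the first coordinate $z$ of the labeling has the required edge matrices.

\emph{Random signs.} Let $X$ be the mod $2$ homology cover of $X_1$, corresponding to the kernel of $\pi_1\to H_1(\,\cdot\,;\mathbb F_2)$ for the incidence graph. This kernel is characteristic and has index a power of $2$, so $X$ is a binary cover of $W$. Write $\bar p$ for the image in $X_1$ of $p\in X$. Project a path from $p$ to $q$ to $X_1$, and let $\omega(p,q)$ be the set of incidences used an odd number of times. This set does not depend on the path, and together with $p$ it determines $q$.

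Given $z$, put independent uniform signs on the incidences of $X_1$ at vertices where $z=0$, and the sign $+1$ on all others. Fix $p_0\in X$. Let $f(p)$ be $z(\bar p)$ times the product of the signs on $\omega(p_0,p)$, and put $K(p,q)=\E f(p)f(q)$. On each edge $f$ agrees with $z$ up to a common sign, so the edge matrices are unchanged. Moreover,
\[
 K(p,q)=\E\bigl[z(\bar p)z(\bar q)\,\mathbf 1\{z\ne0\text{ at every vertex met by }\omega(p,q)\}\bigr].
\]
Suppose that $p,q$ lie in no common edge. Then $\omega(p,q)$ is a path from $\bar p$ to $\bar q$ with at least two steps, or it contains a cycle. For a path with at most $L$ steps, \eqref{eq:short} gives $K(p,q)\ge-\zeta$ when $\delta$ is small. Otherwise $\omega(p,q)$ supports a walk with $L$ steps, possibly winding repeatedly around a cycle. Then \eqref{eq:long} and H\"older's inequality give $|K(p,q)|=O(\sqrt{\delta_1})$, which is less than $\zeta$ if $\delta_1$ was chosen small.
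\end{proof}

\section{From covers to witnesses}\label{sec:witness}

Assume now that two distinct vertices of $W$ lie in at most one edge. A pair $p,q$ in a $P$-graph over $W$ is \emph{critical} if its types are $\eta(a),\eta(b)$ for some edge $\eta$ and some diametral pair $a,b$. The \emph{excess} of a uniform kernel on this pair is
\[
 DK(p,q)=K(p,q)-K^\eta(a,b).
\]
In the Euclidean configuration with Gram matrix $K$, non-negative excess means that $p,q$ are no farther apart than the corresponding points of an edge.

Let $\calF$ be a space of real functions on $W$ that contains the constants and separates points. Assume that for every $w$ some $g\in\calF$ satisfies
\begin{equation}\label{eq:g}
 g(w)=1,\qquad g(v)\le-1\quad\text{for all $v\ne w$ sharing an edge with $w$}.
\end{equation}
A \emph{copy} of a cover $X$ in a $P$-graph $Y$ over $W$ is a type-preserving map $X\to Y$ carrying edges to edges.

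\begin{lemma}[Merging the fibers]\label{lem:merge}
Let $\rho>0$ and $\beta\ge0$. Suppose that a binary cover $X$ has uniform kernels $K$ and $K_v$ \textup{(}$v\in W$\textup{)} such that
\begin{enumerate}[label=\textup{(\alph*)}]
\item the diagonal of $K_v$ is less than $1$ and vanishes on type $v$, and $K_v^\eta(a,b)<0$ whenever $a,b$ are diametral and $v\notin\{\eta(a),\eta(b)\}$;
\item $DK\ge2\rho\sum_v|DK_v|$ on critical pairs;
\item $K\ge-\beta$ on all other pairs.
\end{enumerate}
Then for all $r$ and $\zeta>0$ there is a $P$-graph $Y$ over $W$ in which every $r$-coloring admits a copy of $X$ with all fibers monochromatic. Moreover, $Y$ has a uniform kernel $\widehat K$ with
\[
 \widehat K^\eta=K^\eta+\rho\sum_vK_v^\eta+\Theta|_\eta,\qquad\Theta\in\Sym^2\calF,\quad\|\Theta\|<\zeta,
\]
such that $D\widehat K\ge0$ on critical pairs and $\widehat K\ge-\beta-2\rho|W|$ on all other pairs.
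\end{lemma}

\begin{proof}
Take a chain $1=\Gamma_0<\Gamma_1<\cdots$ of normal subgroups of the deck group, with successive indices $2$, ending at the whole group. Pass from $\Gamma_i$-orbits to $\Gamma_{i+1}$-orbits by joining one pair at a time. This gives a sequence of equivalence relations on $X$, from equality to the partition into fibers. Each arises from its predecessor $\sim$ by joining the classes of some $x$ and $\sigma x$, where $\sigma$ is a deck transformation preserving $\sim$ and $\sigma^2x\sim x$.

For each relation $\sim$ and every $r$, we construct a \emph{host}: a $P$-graph over $W$ in which every $r$-coloring admits a copy of $X$ with monochromatic $\sim$-classes. The hosts will carry kernels satisfying (a)--(c), with new values of $\rho$ and $\beta$. These values and all edge matrices will be \emph{independent of $r$}. For equality, $X$ itself is a host. Consider one step, and let $w$ be the type of $x$.

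\emph{The new host.} Fix a small rational $\delta>0$. Choose integers $m,k$ with $m-2k=\delta m\ge r$. Choose hosts $Y_1,\dots,Y_m$ for $\sim$ in turn, where $Y_i$ serves $r^{|X|^m|Y_1|\cdots|Y_{i-1}|}$ colors. Given an $r$-coloring of their product, the usual product argument selects copies $\varphi_m,\dots,\varphi_1$, in this order, such that the color of $(\varphi_i(p_i))_i$ depends only on the $\sim$-classes of the $p_i$.

Assign to each $k$-subset $A$ of $\{1,\dots,m\}$ the color of the point with coordinates $\varphi_i(\sigma x)$ for $i\in A$ and $\varphi_i(x)$ elsewhere. The Kneser graph has chromatic number $m-2k+2>r$ \cite{Lovasz}, so two disjoint sets $A,B$ get the same color. Define a copy $\varphi$ by
\begin{equation}\label{eq:copy}
 \varphi(p)_i=
 \begin{cases}
 \varphi_i(\sigma p),&i\in A,\\
 \varphi_i(p),&i\in B,\\
 \varphi_i(x),&\text{otherwise}.
 \end{cases}
\end{equation}
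Its $\sim$-classes are monochromatic. The points $\varphi(x)$ and $\varphi(\sigma x)$ have the colors assigned to $A$ and $B$, which agree. Hence the union $Y'$ of all copies of the form \eqref{eq:copy}, with their edges, is a host for the next relation.

Call a coordinate of $y\in Y'$ \emph{active} if it has the same type as $y$. If $y$ has type $w$, all coordinates are active. Otherwise exactly $\delta m$ are inactive, and they have type $w$. The \emph{tag} of $y$ consists of its inactive positions and the entries in them.

\emph{The new kernels.} We use one letter for corresponding kernels on all the $Y_i$. The diagonal of such a kernel $H$ depends only on the type; let $n_H$ be its value on type $w$. For $f\in\calF$ with $f(w)=1$, put
\[
 E_fH(y,y')=\frac1m\sum_i\alpha_i(y)\alpha_i(y')H(y_i,y'_i),
\]
where $\alpha_i(y)=1$ if $i$ is active, and otherwise $\alpha_i(y)$ is the value of $f$ at the type of $y$. This is a uniform kernel, with edge matrices
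\begin{equation}\label{eq:edge}
 (1-\delta)H^\eta+\delta n_H(f\otimes f)|_\eta .
\end{equation}
Take $g$ as in \eqref{eq:g}. For $v\ne w$ choose $g_v\in\calF$ with $g_v(w)=1$ and $g_v(v)=0$, and put $g_w=1$. Let $C\ge1$ bound all $|g_v|$. Let $\Delta(y,y')$ be $1$ if the tags agree and $0$ otherwise. Define
\begin{gather*}
 \rho'=\frac{\rho}{8C},\qquad H=K+(\rho-\rho')\sum_vK_v-\frac\rho2K_w,\\
 K'=E_gH+\frac\rho2\,\Delta\cdot E_1K_w,\qquad K'_v=E_{g_v}K_v,
\end{gather*}
where the product with $\Delta$ is entrywise. The coefficient of each $K_v$ in $H$ lies in $[\rho/4,\rho]$. So all these kernels are positive semidefinite, and (b) gives
\begin{equation}\label{eq:H}
 DH\ge\rho\sum_v|DK_v|,\qquad D\bigl(H+\tfrac\rho2K_w\bigr)\ge\rho\sum_v|DK_v|.
\end{equation}
The factor $\Delta$ changes no edge matrix. Indeed, $E_1K_w$ vanishes at points of type $w$, and the other points of an edge share a tag. By \eqref{eq:edge}, the edge matrices of $K'+\rho'\sum K'_v$ are therefore $1-\delta$ times those of $K+\rho\sum K_v$, plus the restrictions of a tensor of size $O(\delta)$ in $\Sym^2\calF$. Here and below the implied constants do not depend on $r$, because kernels are bounded by their diagonals. Condition (a) persists for small $\delta$.

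We verify (b) for a critical pair $y,y'$ with types $\eta(a),\eta(b)$. There are three cases.

\emph{Case 1: one of the types is $w$.} Let $v_0$ be the other type. On coordinates active for both points, use \eqref{eq:H}. On any other coordinate both entries have type $w$, and we put $d_v=n_{K_v}-K_v(y_i,y'_i)\ge0$. The contribution of this coordinate to $mDK'$ is
\[
 -g(v_0)\bigl(n_H-H(y_i,y'_i)\bigr)\ge\frac\rho4\sum_vd_v=2\rho'C\sum_vd_v .
\]
Its contribution to $mDK'_v$ has absolute value at most $Cd_v$. The term containing $\Delta$ has zero excess. Summing gives (b).

\emph{Case 2: neither type is $w$, and the tags agree.} The inactive coordinates contribute nothing to any excess. On the active ones, use the second inequality in \eqref{eq:H}.

\emph{Case 3: neither type is $w$, and the tags differ.} All but at most $2\delta m$ coordinates are active for both points. By \eqref{eq:H},
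\[
 D(E_gH)\ge2\rho'\sum_v|DK'_v|-O(\delta).
\]
The term containing $\Delta$ vanishes on this pair, so its excess is $\frac\rho2(1-\delta)|K_w^\eta(a,b)|$ by (a). For small $\delta$ this exceeds the error.

For a non-critical pair, the coordinates active for both points give non-critical pairs in the $Y_i$. Hence $K'\ge-\beta-\rho|W|-O(\delta)$, which completes the step.

At the last stage, let $\widehat K$ be the current $K+\rho\sum K_v$ divided by the product of all the factors $1-\delta$. Its excess is non-negative by (b). The successive values of $\rho$ sum to at most $8/7$ times the first. The other assertions follow by taking each $\delta$ sufficiently small.
\end{proof}

\section{The layering condition}

The next two lemmas explain the condition at the critical radius. The bound $R\le1$ in the first is that of Corsten and Frankl \cite{CF}.

\begin{lemma}\label{lem:necessary}
Suppose that, for every $r$, the set $P$ has an $r$-witness in an open unit ball. Then $R\le1$, and if $R=1$ then $P$ is layered.
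\end{lemma}

\begin{proof}
Center the ball at the origin. On a copy $x_a=c+Ua$ inside it, the function $f(a)=1-\|x_a\|^2$ takes values in $(0,1]$. It extends to an affine function with $f(0)=1-R^2-\|c\|^2$. Coloring $x$ by $\lfloor m(1-\|x\|^2)\rfloor$ and letting $m\to\infty$ produces such functions with a subsequence converging to a non-negative constant. Hence $R\le1$.

Let $R=1$, and color instead by $\lfloor m\log(1-\|x\|^2)\rfloor\bmod m^2$. We obtain affine functions $f_m$, positive on $P$, with $f_m(0)\le0$. Along a subsequence, every ratio $f_m(a)/f_m(b)$ with $a,b\in P$ tends to $0$, $1$ or $\infty$.

Start with $Q=P$. If $0\in\aff Q$, the functions $f_m/\max_Qf_m$ converge on $\aff Q$. Let the next $h_i$ be an affine extension of their limit. On $Q$ it takes only the values $0$ and $1$, it attains $1$, and $h_i(0)\le0$. If $h_i(0)<0$, stop. Otherwise replace $Q$ by its proper subset on which $h_i=0$, and repeat. If at some point $0\notin\aff Q$, which includes $Q=\varnothing$, finish with an affine function that vanishes on $Q$ and is negative at $0$. The functions obtained show that $P$ is layered.
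\end{proof}

The proof of the converse is the standard construction of Deuber sets \cite{Deuber}, with real coefficients.

\begin{lemma}\label{lem:rado}
If $P$ is layered, then for every $r$ there is a finite set $\calR$ of affine functions, positive on $P$ and negative at $0$, such that every $r$-coloring of $\R$ makes $e(P)$ monochromatic for some $e\in\calR$.
\end{lemma}

\begin{proof}
Take $h_1,\dots,h_k$ from the definition and put $h_{k+1}=1$. Let $\Omega$ consist of $0$ and all values $h_i(a)$ with $a\in P$, and fix a large $B$. We claim that for every $m$ there is a finite set of positive $m$-tuples with $t_j>Bt_{j+1}$ such that, in any $r$-coloring, some tuple has each of its rows
\[
 \Bigl\{t_j+\sum_{i>j}\lambda_it_i:\lambda_i\in\Omega\Bigr\}\qquad(1\le j\le m)
\]
monochromatic. This is clear for $m=1$. Given the tuples for $m-1$, let $F$ be the set of all their $\Omega$-combinations. Gallai's theorem \cite{GRS} gives finitely many pairs $(x,s)$, with $s>0$, such that in every coloring some $x+sF$ is monochromatic. By a common translation we make all $x$ as large as needed. The tuples $(x,st)$ then work, by the induction hypothesis applied to the coloring rescaled by $s$.

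For $m=rk+1$, some rows $j_1<\dots<j_{k+1}$ share a color. Then $e=\sum_it_{j_i}h_i$ maps $P$ into these rows. For large $B$, every such $e$ is positive on $P$ and negative at $0$.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Jung's theorem gives (i)$\Rightarrow$(ii), and Lemma~\ref{lem:necessary} gives (ii)$\Rightarrow$(iii). Assume (iii) and fix $r\ge2$. Since $R\le1$, the kernel $G$ is the Gram matrix of the unit vectors $\hat a=(a,\sqrt{1-R^2})$.

\medskip\noindent\emph{Step 1: the base hypergraph.}
If $R=1$, take $\calR$ from Lemma~\ref{lem:rado}. If $R<1$, let $\calR$ consist of the constant function $1$. Put $\Lambda=\{e(a):e\in\calR,\ a\in P\}$. By the Hales--Jewett theorem and the product argument \cite{GRS}, there are an integer $N$ and a partition of $\{1,\dots,N\}$ into sets $N_e$ ($e\in\calR$) such that every $r^{|\Lambda|}$-coloring of $P^N$ is constant on a product of combinatorial lines, one in each $P^{N_e}$.

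On $\Lambda\times P^N$ take the edges
\[
 \eta(a)=(e(a),\lambda(a)),
\]
where $e\in\calR$ and $\lambda$ is a combinatorial line whose set $I$ of moving coordinates lies in $N_e$. Given an $r$-coloring, color each word of $P^N$ by the coloring it induces on $\Lambda$. The choices of $N$ and $\calR$ then give a monochromatic edge. Two vertices of an edge determine $\lambda$, hence $e$, and hence the edge. Let $W$ be a connected component in which every $r$-coloring still has a monochromatic edge.

Write a vertex as $p=(h(p),p_1,\dots,p_N)$. Let $\calF_0$ be the space of functions on $W$ that are affine in $(p_1,\dots,p_N)$, and put $\calF=\calF_0+\R h$. Both spaces restrict onto $\calA$ on every edge. For large $C$, the function $g(p)=1-C\sum_i(1-G(w_i,p_i))$ satisfies \eqref{eq:g}.

Call a family of matrices \emph{standard with global part} $\Sigma\in\Sym^2\calF$ if it has the form $\Sigma|_\eta+\theta_\eta(G-1)$ with real $\theta_\eta$. By Lemma~\ref{lem:null} the second summand is null over $\calA$.

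\medskip\noindent\emph{Step 2: the kernels $K_v$.}
For $x\in P$, let $\psi_x$ be the sum of the $\hat b$ with $G(x,b)=0$. For small $t>0$ put
\begin{align*}
 s_a&=\hat a-G(x,a)\hat x-t(1-G(x,a))\psi_x,\\
 S_x(a,b)&=\langle s_a,s_b\rangle+t^2\langle a-x,b-x\rangle .
\end{align*}
The kernel $S_x$ is definite over $\{\ell\in\calA:\ell(x)=0\}$. For diametral $a,b$,
\begin{multline*}
 S_x(a,b)=-G(x,a)G(x,b)\\
 -t\bigl[(1-G(x,a))\langle\psi_x,\hat b\rangle+(1-G(x,b))\langle\psi_x,\hat a\rangle\bigr]+O(t^2).
\end{multline*}
This is negative if $x\notin\{a,b\}$. Indeed, $G\ge0$, and if for instance $G(x,a)=0$, then $\langle\psi_x,\hat a\rangle\ge1$.

Fix $v\in W$ and put $\varphi=h-h(v)$. For small $t'>0$ let
\[
 \Sigma_v(p,q)=\sum_iS_{v_i}(p_i,q_i)+t'\varphi(p)\varphi(q).
\]
This is definite over $\calF_v=\{f\in\calF:f(v)=0\}$. On an edge, the first sum restricts to $\sum_{i\in I}S_{v_i}+c_\eta$, where the constant $c_\eta\ge0$ comes from the fixed coordinates. We choose $\theta_\eta$ according to three cases.
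\begin{itemize}
\item The line $\lambda$ misses $(v_1,\dots,v_N)$. Then $c_\eta>0$, or the $v_i$ with $i\in I$ are not all equal. Thus $\sum_{i\in I}S_{v_i}+c_\eta G$ is definite over $\calA$ and non-positive on diametral pairs. Take $\theta_\eta$ slightly larger than $c_\eta$, independently of $t'$.
\item We have $\lambda(x)=(v_1,\dots,v_N)$ but $\eta(x)\ne v$. The first sum restricts to $|I|S_x$, and $\varphi(\eta(x))\ne0$. Take $\theta_\eta=Ct'$ with $C>\max\varphi^2$. The perturbation $t'((\varphi\otimes\varphi)|_\eta+C(G-1))$ is negative on diametral pairs. It is positive at $(x,x)$, which is the only null direction of $S_x$. So the total is definite over $\calA$ for small $t'$.
\item The edge contains $v$. Take $\theta_\eta=0$.
\end{itemize}
In the first two cases $\calF_v|_\eta=\calA$, so the edge is free. For small $t'$, all the matrices $\Sigma_v|_\eta+\theta_\eta(G-1)$ are definite over $\calF_v|_\eta$ and negative on the diametral pairs whose images avoid $v$. Apply Corollary~\ref{cor:kernel} with $\calF_v$, and rescale. We obtain a kernel $K_v$ on a binary cover that has standard edge matrices and satisfies condition (a) of Lemma~\ref{lem:merge}.

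\medskip\noindent\emph{Step 3: a kernel that cancels $h\otimes h$.}
For each edge choose $f_\eta\in\calF_0$ that agrees with $h$ on $\eta$. Let $V_\eta$ list the columns $f_{\eta'}|_\eta$ with $\eta'\ne\eta$. If $\eta(a)=w$, the letters of $V_\eta(a)$ form the multiset of all $f_{\eta'}(w)$ with one copy of $h(w)$ removed. This multiset depends only on $w$, so some list $U$ of labelings has these letters at every vertex. Apply Lemmas~\ref{lem:tree} and~\ref{lem:cover} with $\calL=\calF_0$, take second moments and rescale. We obtain a uniform kernel $B$ on a binary cover with
\[
 B^\eta=(\Xi-h\otimes h)|_\eta,\qquad\Xi\in\Sym^2\calF_0 .
\]
Pull $B$ and all the $K_v$ back to a common binary cover $X_0$. Fix also a tensor $\Theta_0$ that is definite over $\calF$. From now on $\eps>0$ is small. Constants may depend on all the preceding choices, but not on $\eps$.

\medskip\noindent\emph{Step 4: the main kernel.}
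Put $\tilde h=\frac12(h\otimes1+1\otimes h)$. Our target edge matrices are
\[
 K_*^\eta=G-\eps\tilde h|_\eta .
\]
They define the same squared distances as $G$, namely those of $P$. For some $c>0$ they satisfy
\begin{equation}\label{eq:target}
 K_*^\eta\succeq\tfrac12G+c\eps\,(1\otimes1).
\end{equation}
For $R<1$ this holds because $G$ is definite over $\calA$. For $R=1$, write $h|_\eta=e(0)+\langle y,\cdot\rangle$, where $e(0)<0$. Then \eqref{eq:target} follows from
\[
 K_*^\eta(a,b)=\tfrac12G(a,b)+\tfrac12\langle a-\eps y,b-\eps y\rangle-\eps e(0)-\tfrac12\eps^2\|y\|^2 .
\]

The kernel $\sum_i\langle p_i,q_i\rangle-NR^2$ restricts to $|I|(G-1)$ on each edge. We may therefore add $1/(4N)$ times this kernel to any global part. It follows that $K_*^\eta-\eps^2B^\eta$ is standard with global part
\[
 \Bigl(\frac12-\frac{R^2}4+\frac1{4N}\sum_i\langle p_i,q_i\rangle-\eps^2\Xi\Bigr)
 +\frac12(1-\eps h)^{\otimes2}+\frac{\eps^2}2h^{\otimes2}.
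\]
For small $\eps$ the bracket is definite over $\calF_0$, so the whole tensor is definite over $\calF$. Choose $0<\rho\le\eps^2$ so small that
\begin{equation}\label{eq:A}
 A_0^\eta=K_*^\eta-\eps^2B^\eta-\rho\sum_vK_v^\eta-\rho\Theta_0|_\eta
\end{equation}
is still standard with a definite global part $\Sigma_0$. Since $A_0^\eta=K_*^\eta+O(\eps^2)$, inequality \eqref{eq:target} gives $A_0^\eta\succeq c(G+\eps\,1\otimes1)$, with a smaller $c>0$.

We apply Lemma~\ref{lem:markov} to the labelings $(z,u)\in\calF\times\R^W$, with $\Sigma=\Sigma_0\oplus\mathrm{Id}$. For $b\in P$ and a small constant $\tau>0$, define
\[
 \chi_b(a)=\tau\bigl(\sqrt\eps\,(1-G(a,b))+\langle\psi_b,\hat a\rangle\bigr).
\]
This function is affine, $\chi_b(b)=0$, and $\chi_b\otimes\chi_b\preceq O(\tau^2)(G+\eps\,1\otimes1)$. On the edge $\eta$ prescribe the covariances
\[
 \E z(a)z(b)=A_0^\eta(a,b),\quad \E z(a)u(b)=\chi_b(a),\quad \E u(a)u(b)=\tfrac12(1+\mathbf 1_{a=b}).
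\]
The Schur complement of the $u$-block is at least $A_0^\eta-2\sum_b\chi_b\otimes\chi_b$. Hence this covariance is definite over $\calA\times\R^P$ for a suitable $\tau$ independent of $\eps$.

Its difference from $\Sigma|_\eta$ is null. For the $z$-block this is Lemma~\ref{lem:null}. The rest is a sum of tensors $\ell\otimes\ell'+\ell'\otimes\ell$, where the columns $\ell,\ell'$ have disjoint supports in $P$. Such a tensor is the second moment of the signed measure with masses $1,-1,-1,1$ at $\ell+\ell',\ell,\ell',0$, which has zero marginals.

It remains to check \eqref{eq:positive}. The correlation matrix $T$ of a step from $a$ to $b$ has entries in $[-1,1]$, and
\[
 T_{11}=G(a,b)+O(\eps),\qquad T_{12},T_{21}\ge c\sqrt\eps,\qquad T_{22}=\tfrac12 .
\]
If $a,b$ are diametral, then even $T_{12},T_{21}\ge c$. Thus the first row of $T$ lies in the cone
\[
 \mathcal C=\{(s,t):t\ge0,\ -\eps^{2/3}t\le s\le\eps^{-2/3}t\}.
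\]
Let $(s,t)\in\mathcal C$ and $(s',t')=(s,t)T$. If $a,b$ are diametral, then $s'\ge(c-O(\eps^{1/3}))t\ge0$. Otherwise $T_{11}>0$ and $s'\ge(c\sqrt\eps-\eps^{2/3})t\ge0$. If $s\ge0$, then $t'\ge c\sqrt\eps\,(s+t)\ge\eps^{2/3}s'$. If $s<0$, then $t'\ge t/4$ and $s'\le2t$. In all cases $(s',t')\in\mathcal C$ and $s'\ge0$. By induction, \eqref{eq:positive} holds.

Lemma~\ref{lem:markov} now gives a binary cover $X$ covering $X_0$ and a uniform kernel $A$ on it. Its edge matrices are $A_0^\eta+\Theta_1|_\eta$, with $\Theta_1\in\Sym^2\calF$ arbitrarily small, and $A\ge-\eps^2$ on pairs in no common edge.

\medskip\noindent\emph{Step 5: the witness.}
Pull $B$ and the $K_v$ back to $X$, and put $K=A+\eps^2B$. Then $K^\eta=K_*^\eta+O(\eps^2)$, and $K\ge-O(\eps^2)$ on pairs in no common edge. On a critical pair in a common edge, all excesses vanish. On any other critical pair,
\[
 DK\ge\eps\min\Lambda-O(\eps^2)\ge4\rho|W|\ge2\rho\sum_v|DK_v| .
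\]
On a non-critical pair in a common edge, $K=G+O(\eps)>0$. So Lemma~\ref{lem:merge} applies with $\beta=O(\eps^2)$. It gives $Y$ and $\widehat K$, and by \eqref{eq:A},
\[
 \widehat K^\eta=K_*^\eta-(\rho\Theta_0-\Theta_1-\Theta)|_\eta .
\]
With $\Theta_1$ and $\Theta$ small enough, the tensor in parentheses is positive semidefinite and of size $O(\eps^2)$. Add its pullback to $\widehat K$, which changes no excess. We obtain a uniform kernel $K_*$ on $Y$ with edge matrices $K_*^\eta$. Evaluating $h$ on types, we have
\[
 K_*(p,p)=1-\eps h(p),\qquad K_*(p,q)\ge-\tfrac\eps2\bigl(h(p)+h(q)\bigr)\qquad(p,q\in Y).
\]
On critical pairs the inequality says that the excess is non-negative. On the other pairs it follows from $K_*\ge-O(\eps^2)$.

Choose vectors $(x_p)_{p\in Y}$ with Gram matrix $K_*$. The last display gives $\|x_p-x_q\|^2\le2$ for all $p,q$, and every edge of $Y$ is mapped to a congruent copy of $P$. An $r$-coloring of these vectors induces one of $Y$, so some copy of $X$ has monochromatic fibers. This defines an $r$-coloring of $W$, which has a monochromatic edge. Any lift of that edge gives a monochromatic copy of $P$. The vectors therefore form an $r$-witness of diameter $\sqrt2$.
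\end{proof}

\section{Consequences and the endpoint}\label{sec:cons}

We first record the case in which the circumcenter is surrounded by the set.

\begin{corollary}\label{cor:hull}
Every Ramsey set whose convex hull contains its circumcenter is diameter-Ramsey.
\end{corollary}

\begin{proof}
We may assume $|P|\ge2$. If the circumcenter is a convex combination $\sum\lambda_aa$, then
\begin{equation}\label{eq:hull}
 2\crad(P)^2=\sum_{a,b}\lambda_a\lambda_b\|a-b\|^2\le\Bigl(1-\sum_a\lambda_a^2\Bigr)\diam(P)^2<\diam(P)^2 .
\end{equation}
Now apply Theorem~\ref{thm:main}.
\end{proof}

A finite set with a transitive isometry group has its barycenter as circumcenter, and it is Ramsey by \cite{OpenAI}. Hence \emph{every finite transitive set is diameter-Ramsey}. For the regular pentagon, K\v{r}\'i\v{z}'s theorem suffices here. This answers negatively the question in \cite{FPRR} whether the diameters of its witnesses must tend to infinity.

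For simplices the layering condition is automatic at equality, which settles the case left open in \cite{Mao}.

\begin{corollary}\label{cor:simplex}
A non-degenerate simplex $P$ is diameter-Ramsey exactly when $\crad(P)\le\diam(P)/\sqrt2$. In particular, a non-degenerate triangle is diameter-Ramsey exactly when its largest angle is at most $135^\circ$.
\end{corollary}

\begin{proof}
Simplices are Ramsey \cite{FR}. At equality, \eqref{eq:hull} shows that some barycentric coordinate is negative at the circumcenter. Taking it as $h_1$ shows that $P$ is layered. For a triangle with largest angle $\gamma\ge60^\circ$, use $\crad(P)=\diam(P)/(2\sin\gamma)$.
\end{proof}

With four points in the plane, both outcomes occur at the endpoint.

\begin{corollary}\label{cor:plane}
Let $P$ be a planar Ramsey set with at least three points, and let $\alpha$ be the angle of the shortest arc of its circumcircle that contains it. Then $P$ is diameter-Ramsey if and only if either $\alpha>90^\circ$, or $\alpha=90^\circ$ and $P$ is a triangle or a trapezoid.
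\end{corollary}

\begin{proof}
The numbers $\alpha-90^\circ$ and $\diam(P)-\sqrt2\,\crad(P)$ have the same sign, so it remains to treat $\alpha=90^\circ$. If $P$ is layered, the first $h_i$ that is not identically zero is non-constant and takes only the values $0,1$ on $P$. Thus $P$ lies on two parallel lines, and it is a triangle or a trapezoid. Conversely, triangles are covered by Corollary~\ref{cor:simplex}. Two parallel chords of a quarter circle lie strictly on the same side of the center, so a trapezoid on such an arc is layered with $k=1$.
\end{proof}

Every set of at most five concyclic points is Ramsey \cite{OpenAI}. Corollary~\ref{cor:plane} therefore decides the diameter-Ramsey property for all quadrilaterals and pentagons.

\end{document}
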